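# A short proof of Edixhoven's theorem on $X_0(p)$ and the cuspidal group modulo $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edixhoven proved that, for $p\ge 23$, the two cusps are the only points of the reduction of $X_0(p)$ modulo $p$ that map into the cuspidal subgroup of the Néron model of $J_0(p)$. We give a short proof that treats all these primes uniformly. It uses no invariants of the nodes, no tables, and no separate computations for small primes.

## 1. Introduction

Let $p\ge 23$ be prime, so that $X_0(p)$ has genus $g\ge2$. Put $k=\overline{\mathbb F}_p$, let $W$ be its ring of Witt vectors, and let $K$ be the fraction field of $W$. Let $X$ be the minimal regular model of $X_0(p)$ over $W$, with cusps $c_\infty,c_0\in X(W)$. Let $J$ be the Néron model of $J_0(p)$ over $W$. The map $P\mapsto[P-c_\infty]$ extends to a morphism
$$f\colon X^{\rm sm}\to J$$
on the smooth locus. Put $\gamma=[c_0-c_\infty]$, and let $C\subset J$ be the closure of the group generated by $\gamma$.

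**Theorem (Edixhoven).** *The scheme $f^{-1}(C_k)$ consists of the reductions of $c_\infty$ and $c_0$, and it is reduced.*

### Previous work

The theorem answers a question of Coleman and was used by Coleman, Kaskel and Ribet [CKR]. It is Theorem 8.2 of [E], with reducedness obtained in §9 of that paper. I know of no other proof in the literature. The proof in [E] has four parts:

1. A description of all of $J_k$ by divisors, using invariants $c(x)$ that record how the nodes are smoothed, and a study of these invariants under finite maps.
2. A computation of the images of the components of $X_k$ in the component group of $J_k$.
3. A case analysis using tables of supersingular $j$-invariants, and Ogg's theorem that for $p>71$ these are not all in $\mathbb F_p$.
4. Five separate numerical computations with the $c(x)$, for $p=23,31,47,59,71$.

De Shalit [dS] gives a rigid analytic description of the reduction by $p$-adic periods, with a sign ambiguity when $p\equiv3\pmod 4$. As we shall see, the obstruction at the five difficult primes is itself a sign.

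### What is new

The statement is Edixhoven's. The contribution here is a proof that dispenses with the four parts above.

Given a point mapping into $C_k$, we write down a divisor that has degree zero on every component and meets $X_k$ only at one cusp and above one other value of $j$. Its line bundle can then be read off from a single rational function on $\mathbb P^1$. Three observations make this work.

* Above $j=0$, the Atkin–Lehner involution supplies such a divisor.
* Above $j=1728$, the zeros of the Eisenstein series $E_6$ supply one.
* The resulting condition at $1728$ is ruled out, for all $p$ at once, by one value of the modular polynomial of level 2.

Comparing values at the nodes is a standard technique, and Case 1 in §4 is essentially the argument of [E, Lemmas 8.3.2–8.3.3]. Lemma 1 is due to Mazur [M], and we reprove it. No result of [E] is used.

## 2. Standard facts

We use four classical facts.

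**(A) The model** ([DR, VI.6]; [M, Appendix]). The fibre $X_k$ is reduced, with ordinary double points. It contains projective lines $A$ and $B$, met by $c_\infty$ and $c_0$ respectively. The function $j$ is a morphism $X\to\mathbb P^1_W$ with polar divisor $c_\infty+pc_0$. Its restriction to $A$ is a coordinate. Its restriction to $B$ is $t^p$ for a coordinate $t$ on $B$.

For $a\in k$, let $L_a\subset X_k$ be the reduced locus where $j=a$. Let $S\subset k$ be the set of supersingular $j$-invariants. Then
$$|S|=g+1\ge3 .$$
For $x\in S$, the locus $L_x$ is connected and joins $A$ to $B$, as follows.

* If $x\ne0,1728$, it is a point where $A$ and $B$ cross. Put $e_x=1$.
* If $x=1728$, which occurs exactly when $p\equiv3\pmod4$, it is a line $F$ crossing each of $A$ and $B$ once. Put $e_x=2$.
* If $x=0$, which occurs exactly when $p\equiv2\pmod3$, it consists of two lines $G,H$ forming a chain $A,G,H,B$. Put $e_x=3$.

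There are no other components or crossings. Each of $F,G,H$ has self-intersection $-2$. The Atkin–Lehner involution $w$ acts on $X$. It exchanges $c_\infty$ with $c_0$, $A$ with $B$, and $G$ with $H$. The mass formula [KM, 12.4.6] states that
$$\sum_{x\in S}\frac1{e_x}=\frac{p-1}{12}.$$

**(B) The identity component** (Raynaud; [BLR, 9.5, Theorem 4]). The natural map $\operatorname{Pic}^0_{X/W}\to J^0$ is an isomorphism.

Call a divisor $Z$ on $X$ *balanced* if $Z\cdot Y=0$ for every component $Y$ of $X_k$. If $Z_K$ has degree zero, write $[Z]\in J(K)=J(W)$ for its class and $[Z]_k$ for the reduction of that class. By (B), the points of $J(W)$ that reduce into $J^0_k$ are the classes of balanced divisors. For balanced $Z$, we have $[Z]_k=0$ if and only if $\mathcal O_X(Z)|_{X_k}$ is trivial.

**(C) Eta quotients** (Newman [N]; see also [RW, §1]). Let $r,s$ be even integers with
$$4\mid r+s,\qquad r+ps\equiv pr+s\equiv0\pmod{24}.$$
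Then $\eta(z)^r\eta(pz)^s$ transforms as a modular form of weight $(r+s)/2$ on $\Gamma_0(p)$. It has no zeros or poles in the upper half plane. Its orders at $c_\infty$ and $c_0$ are $(r+ps)/24$ and $(pr+s)/24$.

In particular, $(r,s)=(24,-24)$ shows that $\gamma$ has finite order. The modular functions used below have rational $q$-expansions, so they are defined over $\mathbb Q$.

**(D) Isogenies of degree 2.** The modular polynomial $\Phi_2(T,Y)\in\mathbb Z[T,Y]$ is symmetric, and is monic of degree 3 in $Y$. For $x\in k$, the roots of $\Phi_2(x,Y)$ are the $j$-invariants that are 2-isogenous to $x$. They lie in $S$ if $x$ does. We have
$$\Phi_2(T,1728)=(T-1728)(T-66^3)^2. \tag{1}$$
Indeed, the quotients of $v^2=u^3-u$ by its subgroups of order 2 are $v^2=u^3+4u$ and $v^2=u^3\pm6u^2+u$. Their $j$-invariants are $1728$, $66^3$ and $66^3$.

## 3. Three lemmas

**Lemma 1.** *If $m\gamma$ reduces into $J_k^0$, then $m\gamma=0$.*

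*Proof.* By (B), there is a vertical divisor $V$ such that $m(c_0-c_\infty)+V$ is balanced. After subtracting a multiple of $X_k$, we may assume that $A$ has coefficient $0$ in $V$. Let $d$ be the coefficient of $B$.

Intersecting with $F,G,H$, when they are present, shows that their coefficients are $d/2$, $d/3$, $2d/3$. Intersecting with $A$ then gives
$$m=\sum_{x\in S}\frac d{e_x}=\frac{d(p-1)}{12}.$$
By (C), $(\eta(z)/\eta(pz))^{2d}$ is a function on $X_K$ with divisor $m(c_0-c_\infty)$. ∎

Distinct multiples of $\gamma$ therefore have distinct reductions. So $C$ is a finite disjoint union of sections, $C_k$ is reduced, and $C(k)\cap J^0(k)=0$.

**Lemma 2.** *Let $a\in k$ and $m\ge1$. Let $E$ be a divisor on $X$ whose support meets $X_k$ only within $L_a$. Suppose that $Z=E-mc_0$ is balanced and that $[Z]_k\in C(k)$. Then $(x-a)^m$ has the same value for all $x\in S\setminus\{a\}$. In particular, $m\neq1$.*

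*Proof.* By Lemma 1 we have $[Z]_k=0$, so $\mathcal O_X(Z)|_{X_k}$ has a nowhere vanishing section. Away from $L_a$, this line bundle is $\mathcal O(-mc_0)$. The section therefore gives a regular function $u$ on $X_k\setminus L_a$ whose only zero is at $c_0$, with order $m$.

The curve $A\setminus L_a$ is an affine line on which $u$ has no zero. Hence $u$ is constant there, and we scale it to be $1$. For $x\in S\setminus\{a\}$, the locus $L_x$ is complete and connected and meets $A$. So $u=1$ on $L_x$ as well.

On $B$, the function $u$ has a zero of order $m$ at $t=\infty$, and has no other zero or pole except at $t=a^{1/p}$. Hence, for some $\beta\in k^*$,
$$u|_B=\beta\,(t-a^{1/p})^{-m},\qquad\text{so}\qquad u^p|_B=\beta^p(j-a)^{-m}.$$
Evaluating at the point $B\cap L_x$ gives $(x-a)^m=\beta^p$.

Since $S\setminus\{a\}$ has at least two elements, $m=1$ is impossible. ∎

**Lemma 3.** *Let $p\equiv3\pmod4$. Then $(x-1728)^{(p-1)/2}$ is not constant on $S\setminus\{1728\}$.*

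*Proof.* Suppose that it has the constant value $\lambda$. Let $b\in\mathbb F_p$ be the class of $66^3$. Then $b\in S$ by (D), and $b\ne1728$ because $66^3-1728=2^3\,3^6\,7^2$. Therefore
$$\lambda^2=(b-1728)^{p-1}=1.$$
It follows that $(x-1728)^{p-1}=1$ for all $x\in S\setminus\{1728\}$, so $S\subset\mathbb F_p$.

As $|S|\ge3$, we can choose $x\in S\setminus\{1728,b\}$. Let $y_1,y_2,y_3\in S$ be the roots of $\Phi_2(x,Y)$, with multiplicity. By (1),
$$\prod_{i=1}^3(y_i-1728)=-(x-1728)(x-b)^2\ne0 .$$
Raise both sides to the odd power $(p-1)/2$. Since $x-b\in\mathbb F_p^*$, we get $\lambda^3=-\lambda$. This contradicts $\lambda^2=1$. ∎

## 4. Proof of the theorem

Both cusps lie in $f^{-1}(C_k)$. Let $w_*$ be the automorphism of $J$ induced by $w$. Then $f\circ w=w_*\circ f+\gamma$ and $w_*\gamma=-\gamma$. Hence $f^{-1}(C_k)$ is stable under $w$.

Suppose that $f^{-1}(C_k)$ has a $k$-point other than the cusps. After applying $w$ if necessary, we may assume that this point lies on $B$, $H$ or $F$. It is a smooth point, so by Hensel's lemma it lifts to a section $P\in X^{\rm sm}(W)$. Then
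$$[P-c_0]_k\in C(k)\qquad\text{and}\qquad[wP-c_0]_k\in C(k). \tag{2}$$

**Case 1: $P$ meets $B$.** The value $a=j(P_k)$ is finite, because $P_k$ is not a cusp. The divisor
$$Z=P-c_0$$
is balanced, and $[Z]_k\in C(k)$. This contradicts Lemma 2 with $m=1$.

**Case 2: $P$ meets $H$.** Then $wP$ meets $G$. Put
$$Z=2P-wP+H-c_0 .$$
We have
$$Z\cdot G=-1+1=0,\qquad Z\cdot H=2-2=0,\qquad Z\cdot B=1-1=0,$$
and the support of $Z$ meets no other component. So $Z$ is balanced. Also
$$[Z]=2[P-c_0]-[wP-c_0],$$
so $[Z]_k\in C(k)$ by (2). This contradicts Lemma 2 with $a=0$ and $m=1$.

**Case 3: $P$ meets $F$.** Here $p\equiv3\pmod4$. Let $E_6=1-504q-\cdots$ be the Eisenstein series of weight 6. By (C),
$$\varphi=\frac{E_6(z)}{\eta(z)^6\eta(pz)^6}$$
is a function on $X_K$, and
$$\operatorname{div}\varphi=D_K-\frac{p+1}4(c_0+c_\infty), \tag{3}$$
where $D_K$ is effective and contains no cusp.

Since $j-1728=E_6^2/\eta^{24}$, the quotient $\varphi^2/(j-1728)=\eta(z)^{12}/\eta(pz)^{12}$ has no zeros or poles outside the cusps. So the divisor of zeros of $j-1728$ on $X_K$ is $2D_K$.

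Let $D$ be the closure of $D_K$ in $X$. It meets $X_k$ only within $L_{1728}=F$. Moreover, $F$ is the only component of $X_k$ on which $j-1728$ vanishes identically. Thus, on $X$,
$$\operatorname{div}(j-1728)=2D+\nu F-c_\infty-pc_0\qquad\text{for some }\nu\ge1 .$$
A principal divisor is balanced. Intersecting with $A$ gives $2D\cdot A+\nu=1$. Since $D\cdot A\ge0$, we get $\nu=1$ and $D\cdot A=0$. Intersecting with $F$ and with $B$ now gives
$$D\cdot F=1,\qquad D\cdot B=\frac{p-1}2 .$$
As $D$ does not meet $G$ or $H$, the divisor
$$Z=D-P-\frac{p-1}2\,c_0$$
is balanced. By (3),
$$[Z]=-[P-c_0]-\frac{p+1}4\,\gamma,$$
so $[Z]_k\in C(k)$ by (2). Lemma 2 shows that $(x-1728)^{(p-1)/2}$ is constant on $S\setminus\{1728\}$. This contradicts Lemma 3.

Hence the two cusps are the only points of $f^{-1}(C_k)$.

**Reducedness.** By symmetry under $w$, it suffices to treat $c_0$. Let $R=k[\varepsilon]/(\varepsilon^2)$, and let $Q\in B(R)$ be the tangent vector at $c_0$ given by $1/t=\varepsilon$.

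If $f^{-1}(C_k)$ is not reduced at $c_0$, it contains $Q$. Since $C_k$ is finite and reduced, $f(Q)=f(c_0)$ in $J(R)$. By (B), $\mathcal O(c_0-Q)$ is trivial on $X_R$. A trivialization gives a function $u$ with divisor $Q-c_0$, invertible away from $c_0$.

The union of the components other than $B$ is proper, connected and reduced over $k$. So $u$ restricts on its base change to a constant in $R^*$. On $B_R$, the function $u$ is an $R^*$-multiple of $1-\varepsilon t$. Therefore $1-\varepsilon t$ takes the same value at all the points $t=x^{1/p}$ with $x\in S$. This is impossible because $|S|>1$. ∎

## 5. Remarks

These remarks are not needed for the proof.

**1. Related ideas.** The divisor $D_K$ is classical. It appears, for example, in the computation of the canonical class of $X_0(p)$ in [LR, §3.2].

For $x\in\mathbb F_p\setminus\{1728\}$, the quadratic character of $x-1728$ is that of the discriminant of a curve over $\mathbb F_p$ with invariant $x$. Lemma 3 thus reflects the two levels of the supersingular 2-isogeny graph over $\mathbb F_p$ described in [DG, Theorem 2.7].

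**2. Comparison with the computations in [E].** Let $P$ be any section meeting $F$, and let $Z$ be as in Case 3. The calculation in Lemma 2 gives the gluing constant of $\mathcal O(Z)|_{X_k}$ around the cycle through $L_x$ and $L_y$. For $x,y\in(S\cap\mathbb F_p)\setminus\{1728\}$, it is the Legendre symbol
$$\left(\frac{(x-1728)(y-1728)}p\right).$$
By Lemma 1, this is the quantity computed in [E, §8.4]. For the pairs used there at $p=31,47,59,71$, the symbol equals $-1,-1,-1,+1$.

The arXiv version of [E], the only one I have checked, prints $-5,23,-4,16$ instead. The discrepancy disappears when the fraction in its Remark 8.4.2 is inverted. The four values then become
$$-5/6^2,\qquad 23/3^6,\qquad -4/21^6,\qquad 16/13^6,$$
which equal $-1,-1,-1,+1$ in the respective fields. For $p=71$ that argument therefore needs a different pair, such as $(x,y)=(-30,-31)$. The proof above does not depend on such a choice.
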